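# A proportional committee election rule with a tight security guarantee

Claude

*Autonomous unpublished manuscript*

## Abstract

A committee is secure if no set of its seats can be captured with little stake. Cevallos and Stewart formalized this in two ways: the cost of capturing a prescribed number of seats, and *maximin support*, the least cost per seat. They showed that maximin support can be approximated within a factor of 2, that factors below 1.2 are NP-hard, and left the gap open.

We determine the approximation threshold of both objectives for fixed-parameter algorithms, with the committee size $k$ as parameter. It is $e/(e-1)\approx1.582$. A deterministic rule attains this factor in time $2^{O(k^6)}$ times the size of the ballots. Every smaller constant is NP-hard and, under Gap-ETH, requires essentially exhaustive search. The rule comes from a stronger statement: one can compute a list of committees, of length independent of the numbers of voters and candidates, such that every committee is matched by a listed one within a factor $1-1/e$ *on all subsets of seats simultaneously*. The same threshold follows for var-Phragmén and for every concave mean of the members' supports. For maximin support, the winner also satisfies proportional justified representation. Finally, we show that the existing linear-time test for Phragmms certifies a constant-factor guarantee on the cost of capturing one third of the seats.

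## 1 Introduction

A rule for approval-based committee elections can fail by giving a group too few seats or too many. Guarantees against the first failure are by now very strong: committees in the core always exist and can be found efficiently [2]. The second failure is less well understood, although it is the one that matters when a committee can be attacked. In this paper we ask how much protection against it can be computed without trying all committees.

**Validator selection and the cost of an attack.** In Nominated Proof-of-Stake, token holders elect the validators of a blockchain and may lose their stake if a validator they back misbehaves. Cevallos and Stewart [7] therefore measure the cost of an attack by the total stake behind the attacking seats. Different attacks need different numbers of seats, such as one third of the committee for Byzantine agreement.

**Problem definition.** Let $N$ be the set of voters, where voter $n$ has stake $s_n>0$, and let $N_c$ be the set of voters who approve candidate $c\in C$. A *committee* is a set of $k$ candidates. The *coverage* of $S\subseteq C$ is
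$$\operatorname{cov}(S):=\sum_{n\in\bigcup_{c\in S}N_c}s_n .$$
The two security objectives of [7] ask for a committee $A$ that maximizes, respectively,
$$\operatorname{cost}_r(A):=\min_{S\subseteq A,\ |S|=r}\operatorname{cov}(S)
\qquad\text{and}\qquad
\operatorname{mms}(A):=\min_{\emptyset\ne S\subseteq A}\frac{\operatorname{cov}(S)}{|S|}.$$
We call the first a *threshold objective*. The second is the maximin support objective of Sánchez-Fernández et al. [18], and is equivalent to max-Phragmén [3]. It belongs to a family of *support objectives*, defined in Section 2, which also contains var-Phragmén.

All these objectives depend only on the coverages of the subsets of $A$, which suggests the following comparison. A committee $A$ **$\alpha$-dominates** a committee $A^*$ if they can be enumerated as $a_1,\dots,a_k$ and $o_1,\dots,o_k$ so that
$$\operatorname{cov}(\{a_i:i\in S\})\ \ge\ \alpha\cdot\operatorname{cov}(\{o_i:i\in S\})\qquad\text{for every }S\subseteq[k].$$

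**Known approximations.** Cevallos and Stewart prove that the maximin support method of [18] is a 2-approximation for maximin support. Their faster rule, Phragmms, is a 3.15-approximation, and they rule out factors below 1.2 unless P = NP. Brill and Peters [4] obtain the factor 2 for completions of affordable committees. We know of no published smaller factor, even with running time $g(k)$ times a polynomial.

Fixed-parameter running times have given tight ratios for $k$-median [9] and for a single submodular function over matroid intersections [20]. They also give approximation schemes for coverage and Thiele objectives on restricted profiles [13, 14]. A fixed number of submodular objectives can be approximated simultaneously within $1-1/e-\varepsilon$ [8, 1], by first guessing the elements that matter much to some objective. Domination involves $2^k-1$ objectives, and every member is the sole contributor to one of them, so that guess would be the whole committee.

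**Our contribution.** Let $E$ be the set of approvals, and let $\gamma_k:=1-(1-1/k)^k>1-1/e$. Our main result holds for all profiles.

**Theorem 1.** *Given an election and $0<\varepsilon\le1/2$, a deterministic algorithm lists at most $T$ committees in time $T\cdot|E|$, where*
$$T=2^{O\left(k^3\varepsilon^{-2}(k+\log(1/\varepsilon))\right)},$$
*such that every committee is $(1-\varepsilon)\gamma_k$-dominated by a listed one.*

The list does not depend on any objective. Electing its best member gives the following rule.

**Theorem 2.** *Every threshold objective and every support objective has a deterministic $e/(e-1)$-approximation running in time $2^{O(k^6)}\cdot|E|$. For maximin support, the output also satisfies proportional justified representation (PJR), with a certificate of PJR that can be checked in time $O(|E|)$.*

The factor is optimal.

**Theorem 3.** *Fix a constant factor smaller than $e/(e-1)$. Fix also a support objective, or the threshold objective with $k=qr$ for a constant integer $q\ge1$. Approximating the objective within this factor is NP-hard. Under Gap-ETH, it cannot be done in time $g(k)\cdot|E|^{o(k)}$ for any function $g$. Both statements hold for unit stakes.*

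Exhaustive search solves these problems in time $|E|^{O(k)}$. Theorems 2 and 3 thus identify, under Gap-ETH, the best ratio of any algorithm that avoids an exponent linear in $k$. They do not settle the threshold for strictly polynomial time, and the new rule is too slow for committees with hundreds of seats. For such committees we prove a new guarantee for the existing rule.

**Theorem 4.** *Any solution that passes the linear-time test of [7], and in particular the output of Phragmms, approximates $\operatorname{cost}_r$ within a factor $1+(1+\sqrt{k/r})^2$ for all $r$ simultaneously. For $r\ge k/3$ this factor is below $8.47$.*

**Organization of the paper and technical overview.** Section 2 contains definitions. In Section 3 we reduce all objectives to domination and prove Theorem 3. In Section 4 we prove Theorems 1 and 2, and in Section 5 we prove Theorem 4.

Our algorithm keeps, for each seat, a fractional *forecast* of the voters who approve the unknown target member. It fills the seat with a candidate that agrees with the forecast on a bounded number of linear tests. If the target members pass these tests too, then on every subset of seats the chosen candidates cover about as much as independent samples from the forecasts would. This gives the factor $\gamma_k$. If a target member fails a test, that test points in a direction that improves the forecast. The algorithm therefore branches on which test fails, and the number of tests does not depend on the number of candidates.

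The improvement step is the energy argument used for weak regularity by Frieze and Kannan [11] and by Trevisan, Tulsiani and Vadhan [19]. The inequality that produces $\gamma_k$ is due to Goemans and Williamson [12]. What we add is a family of tests that controls all subsets of seats with *relative* error. This matters because the stake behind a set of seats can be an arbitrarily small part of the total.

## 2 Preliminaries

An instance consists of the bipartite approval graph $(N\cup C,E)$, the stakes, and an integer $1\le k<|C|$. As in [7], the graph has no isolated vertices and arithmetic operations have unit cost.

**Support objectives.** A vector $w\in\mathbb R^E_{\ge0}$ is *feasible* if $\sum_cw_{nc}\le s_n$ for every voter $n$. It gives candidate $c$ the *support* $\operatorname{supp}_w(c):=\sum_nw_{nc}$. Let
$$P(A):=\Big\{\rho\in\mathbb R^A_{\ge0}:\ \sum_{c\in S}\rho_c\le\operatorname{cov}(S)\text{ for all }S\subseteq A\Big\}.$$
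By the max-flow min-cut theorem, $\rho\in P(A)$ if and only if some feasible $w$ gives each $c\in A$ a support of at least $\rho_c$.

For each $k$, let $\varphi:\mathbb R_{\ge0}^k\to\mathbb R$ be continuous, symmetric, concave, nondecreasing and positively homogeneous, with $\varphi(1,\dots,1)=1$. An evaluation of $\varphi$ counts as one operation. The corresponding *support objective* is
$$\operatorname{val}_\varphi(A):=\max_{\rho\in P(A)}\varphi(\rho).$$
Taking the minimum for $\varphi$ gives maximin support, and the geometric mean gives the Nash product of supports. The harmonic mean gives var-Phragmén, measured by the sum of squared voter loads (Appendix A).

Every such $\varphi$ is at least the minimum, by monotonicity, and at most the arithmetic mean, by symmetry and concavity. Hence
$$\operatorname{mms}(A)\le\operatorname{val}_\varphi(A)\le\operatorname{cov}(A)/k.\tag{1}$$

**Balanced solutions.** A feasible solution $(A,w)$ is *balanced* if each voter who approves a member of $A$ spends all her stake, and spends it only on those of her approved members whose support is least. Such a $w$ can be found in time $O(|E|k+k^3)$, and for every $r$ it maximizes the sum of the $r$ smallest supports [7, Lemma 4 and Appendix A]. By weak majorization [16], its support vector attains $\operatorname{val}_\varphi(A)$ for every $\varphi$ as above.

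**Proportional justified representation.** A committee satisfies PJR [17] if, for every $\ell$, each group that holds at least an $\ell/k$ fraction of the stake and has $\ell$ commonly approved candidates collectively approves at least $\ell$ members. We use one result about this property.

**Lemma 5** ([7, Theorem 3 and Section 6]). *In time $O(|E|k\log(2k))$, any feasible solution can be turned into one that satisfies PJR and whose least support is no smaller. That the new solution satisfies PJR can be verified in time $O(|E|)$.*

**Vectors over the voters.** For $u,v\in\mathbb R^N$ let
$$\langle u,v\rangle:=\sum_ns_nu_nv_n,\qquad\|u\|^2:=\langle u,u\rangle,\qquad\mu(u):=\langle u,\mathbf 1\rangle.$$
We write $\chi_c$ for the indicator vector of $N_c$. Products and minima of vectors are taken coordinatewise.

## 3 Analysis of the security objectives

We first check that domination controls all objectives.

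**Lemma 6.** *If $A$ $\alpha$-dominates $A^*$, then $\operatorname{cost}_r(A)\ge\alpha\operatorname{cost}_r(A^*)$ for every $r$, and $\operatorname{val}_\varphi(A)\ge\alpha\operatorname{val}_\varphi(A^*)$ for every $\varphi$.*

*Proof.* The enumerations match each $r$-subset of $A$ with an $r$-subset of $A^*$, which gives the first claim. Under the same identification of seats, $\alpha P(A^*)\subseteq P(A)$. The second claim follows by homogeneity. ∎

Our lower bound starts from maximum coverage, stated here in the language of elections.

**Theorem 7** (Feige [10]; Manurangsi [15, Corollary 2]). *Fix $\zeta>0$. Given a unit-stake election in which some $k$ candidates cover all voters, it is NP-hard to find $k$ candidates covering a fraction $1-1/e+\zeta$ of the voters. Under Gap-ETH, this cannot be done in time $g(k)\cdot|E|^{o(k)}$ for any $g$.*

Here Gap-ETH is the hypothesis that, for some constant $\theta>0$, no randomized subexponential-time algorithm distinguishes satisfiable 3-CNF formulas from those in which every assignment violates a $\theta$ fraction of the clauses.

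A full cover need not have large maximin support, since its members may be responsible for very unequal shares of the voters. The next lemma, proved in Appendix A, shows that such instances are easy for the greedy algorithm, which repeatedly adds the candidate covering the most uncovered stake.

**Lemma 8.** *Let $0<\eta<1$ and let the total stake be 1. Suppose that each voter is assigned to a member she approves in a set of $k$ candidates, and that more than $\eta k$ of these members receive less than $(1-\eta)/k$ stake. Then $k$ greedy steps leave at most $\exp(-1-\eta^3/8)$ stake uncovered.*

*Proof of Theorem 3.* Suppose that a rule always attains a fraction $\alpha=1-1/e+3\eta$ of the optimum, where $\eta>0$ is constant. Take an instance of Theorem 7 and scale its total stake to 1.

For a support objective, run the rule with committee size $k':=\lceil(1-\eta)k\rceil\le k$, and also run $k$ greedy steps. For the analysis, assign every voter to a member of the promised cover that she approves. If Lemma 8 applies, the greedy solution beats $1-1/e$ by a constant. Otherwise at least $k'$ members receive at least $(1-\eta)/k$ each, so some committee of size $k'$ has at least this maximin support. By both sides of (1), the rule's output $A$ satisfies
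$$\operatorname{cov}(A)\ge k'\operatorname{val}_\varphi(A)\ge k'\alpha\,\frac{1-\eta}{k}\ge\alpha(1-\eta)^2\ge1-1/e+\eta .$$
The better of the two solutions therefore solves the problem in Theorem 7.

For the threshold objective, let $r$ be the size of the promised cover. Add $(q-1)r$ candidates, each approved by its own new block of voters of total stake 1, and ask for $qr$ seats. The new candidates together with the cover have $\operatorname{cost}_r\ge1$, so the output has $\operatorname{cost}_r\ge\alpha$. The output contains at least $r$ original candidates, and any $r$ of them cover at least $\alpha$ of the original stake. ∎

## 4 A new election rule

Fix $\delta:=\varepsilon/(4k)$. A *state* $(m,\pi)$ consists of

- a *forecast* $m_i\in[0,1]^N$ for every seat $i\in[k]$, and
- a partial injective map $\pi$ from seats to candidates, with $m_i=\chi_{\pi(i)}$ wherever $\pi(i)$ is defined.

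If $\pi(i)$ is defined, both seat $i$ and candidate $\pi(i)$ are called *pinned*. Pins are needed only to keep the elected candidates distinct.

### 4.1 Filling the seats from a forecast

For $S\subseteq[k]$ and $z_1,\dots,z_k\in[0,1]^N$, define
$$U_S(z):=\mathbf 1-\prod_{i\in S}(\mathbf 1-z_i).$$
When the $z_i$ are indicator vectors of candidates, $\mu(U_S(z))$ is the coverage of those in $S$. Let $R_S$ be the indicator vector of the voters at which $\sum_{i\in S}m_i$ is at least 1.

A *test* is a vector $\psi\in[0,1]^N$. Candidate $c$ *passes* $\psi$ at seat $i$ if
$$|\langle\chi_c-m_i,\psi\rangle|\le\delta\big(\mu(\chi_c)+\mu(\psi)\big).\tag{2}$$

> **Algorithm 1: Fill$(m,\pi)$**
>
> Set $z\leftarrow m$. For $i=1,\dots,k$:
>
> 1. Let $\Psi_i:=\{U_S(z):S\subseteq[k]\setminus\{i\}\}\cup\{R_S:S\subseteq[k]\}$.
> 2. If seat $i$ is pinned, let $a_i:=\pi(i)$. Otherwise consider the unpinned candidates outside $\{a_1,\dots,a_{i-1}\}$ that pass all tests of $\Psi_i$ at seat $i$. Stop if there are none. If there are some, let $a_i$ be one that maximizes $\mu(\chi_{a_i})$.
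> 3. Set $z_i\leftarrow\chi_{a_i}$.

A seat is *reached* if its iteration begins. In particular, the seat at which the procedure stops is reached.

For the analysis, fix an arbitrary target committee $A^*=\{o_1,\dots,o_k\}$. A state is *consistent* with it if $\pi(i)=o_i$ for every pinned seat, and
$$D_i:=(1+\delta)\mu(\chi_{o_i})-\mu(m_i)\ \ge0\qquad\text{for every }i.\tag{3}$$
A reached, unpinned seat $i$ is *faulty* if $o_i\in\{a_1,\dots,a_{i-1}\}$, or if $o_i$ fails a test of $\Psi_i$ at seat $i$.

**Lemma 9.** *If a consistent state has no faulty seat, then Fill produces a committee that $(1-\varepsilon)\gamma_k$-dominates $A^*$.*

*Proof.* Let $i$ be a reached, unpinned seat. By consistency $o_i$ is unpinned, and since the seat is not faulty, $o_i$ is eligible in step 2. So the procedure does not stop there. At a pinned seat we have $a_i=o_i$ and $m_i=\chi_{o_i}$, so (2) holds for every test. Thus all $k$ seats are filled with distinct candidates. Moreover, for every $i$, both $a_i$ and $o_i$ pass all of $\Psi_i$, and
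$$\mu(\chi_{a_i})\ge\mu(\chi_{o_i}).\tag{4}$$

Fix $S\subseteq[k]$ and put
$$\Lambda:=\mu\Big(\min\Big\{\mathbf 1,\sum_{i\in S}m_i\Big\}\Big),\qquad D:=\sum_{i\in S}D_i .$$
We compare both coverages with $\Lambda+D$.

*Claim A.* $\operatorname{cov}(\{o_i:i\in S\})\le(1+k\delta)(\Lambda+D)$.

Write $R=R_S$. By definition, $\Lambda=\mu(R)+\sum_{i\in S}\langle m_i,\mathbf 1-R\rangle$, and in particular $\mu(R)\le\Lambda$. Since $o_i$ passes the test $R$,
$$\langle\chi_{o_i}-m_i,\mathbf 1-R\rangle\le\mu(\chi_{o_i})-\mu(m_i)+\delta\mu(\chi_{o_i})+\delta\mu(R)\le D_i+\delta\Lambda .$$
Counting the voters of $R$ once and applying a union bound to the others gives
$$\operatorname{cov}(\{o_i:i\in S\})\le\mu(R)+\sum_{i\in S}\langle\chi_{o_i},\mathbf 1-R\rangle\le\Lambda+D+k\delta\Lambda .$$
As $D\ge0$, the claim follows.

*Claim B.* $\mu(U_S(m))\ge\gamma_k\Lambda$.

Fix a voter and let $x\in[0,k]$ be her coordinate of $\sum_{i\in S}m_i$. By the AM–GM inequality, padded with factors equal to 1, her coordinate of $U_S(m)$ is at least $1-(1-x/k)^k$. This function of $x$ is concave and nondecreasing on $[0,k]$, with values $0$ at $0$ and $\gamma_k$ at $1$. It is therefore at least $\gamma_k\min\{1,x\}$. Summing over the voters, weighted by stake, proves the claim.

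*Claim C.* $\operatorname{cov}(\{a_i:i\in S\})\ge(1+3\delta)^{-k}\big(\mu(U_S(m))+D\big)$.

Let $z^{(i)}:=(\chi_{a_1},\dots,\chi_{a_i},m_{i+1},\dots,m_k)$ and $F_i:=\mu(U_S(z^{(i)}))$. Then $F_0=\mu(U_S(m))$, and $F_k$ is the coverage in question. If $i\notin S$, then $F_i=F_{i-1}$.

If $i\in S$, let $\psi:=U_{S\setminus\{i\}}(z^{(i-1)})$, which belongs to $\Psi_i$. We have
$$U_S(z^{(i-1)})=\psi+m_i(\mathbf 1-\psi),\qquad U_S(z^{(i)})=\psi+\chi_{a_i}(\mathbf 1-\psi).$$
The last vector is coordinatewise at least $\psi$ and at least $\chi_{a_i}$. Hence $\mu(\psi)\le F_i$ and $\mu(\chi_{a_i})\le F_i$. Using first (2) and then (4),
$$
\begin{aligned}
F_i-F_{i-1}&=\mu(\chi_{a_i})-\mu(m_i)-\langle\chi_{a_i}-m_i,\psi\rangle\\
&\ge(1+\delta)\mu(\chi_{a_i})-\mu(m_i)-2\delta\mu(\chi_{a_i})-\delta\mu(\psi)\\
&\ge D_i-3\delta F_i .
\end{aligned}
$$
So $F_i\ge(F_{i-1}+D_i)/(1+3\delta)$ for $i\in S$. All $D_i$ are nonnegative by (3), and iterating this bound proves the claim.

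By Claims C, B and A, in this order, and since $\gamma_k\le1$,
$$\operatorname{cov}(\{a_i:i\in S\})\ge\frac{\gamma_k(\Lambda+D)}{(1+3\delta)^k}\ge\frac{\gamma_k\operatorname{cov}(\{o_i:i\in S\})}{(1+3\delta)^k(1+k\delta)} .$$
The last denominator is at most $e^{4k\delta}=e^{\varepsilon}\le1/(1-\varepsilon)$. The candidates $a_i$ do not depend on $S$, which completes the proof. ∎

### 4.2 Filling and correcting iteratively

We now search for a consistent state with no faulty seat. The algorithm does not know the target, so it tries every way in which a seat could be faulty. For $M\ge0$, let $\operatorname{proj}_M$ be the nearest-point projection, in the norm $\|\cdot\|$, onto the convex set
$$K_M:=\{u\in[0,1]^N:\mu(u)\le M\}.$$

> **Algorithm 2: List**
>
> Explore the following tree of states down to depth $H:=\lfloor k(1+1/(2\delta^2))\rfloor$. At the root, all forecasts are zero and nothing is pinned. At each state, run Fill, and add its output to the list if all seats are filled. A state has two kinds of children.
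>
> - *Pinning.* Choose an unpinned seat $i$ and an unpinned candidate $a_j$ selected by Fill. Set $\pi(i)\leftarrow a_j$ and $m_i\leftarrow\chi_{a_j}$.
> - *Correction.* Choose a reached, unpinned seat $i$, a test $\psi\in\Psi_i$, a sign $\sigma\in\{-1,1\}$ and an integer $1\le h\le\lceil\delta^{-3}\rceil$. With $M:=h\delta^2\mu(\psi)$, set $m_i\leftarrow\operatorname{proj}_M(m_i+\sigma\delta\psi)$.

The integer $h$ is a guess of the stake behind $o_i$. Boundedly many values suffice, because a failed test reveals the order of magnitude of this stake.

We measure progress towards the target by
$$\Phi(m,\pi):=\sum_{i\text{ unpinned}}\left(1+\frac{\|\chi_{o_i}-m_i\|^2}{2\delta^2\mu(\chi_{o_i})}\right).$$

**Lemma 10.** *A consistent state with a faulty seat has a consistent child at which $\Phi$ is smaller by at least 1.*

*Proof.* Let seat $i$ be faulty. Suppose first that $o_i=a_j$ for some $j<i$. This candidate is unpinned by consistency, so some child pins it to seat $i$. That child is consistent, and a term of value at least 1 disappears from $\Phi$.

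Otherwise, write $x:=\chi_{o_i}$. There is a test $\psi\in\Psi_i$ with
$$\Delta:=|\langle x-m_i,\psi\rangle|>\delta\mu(x)+\delta\mu(\psi).\tag{5}$$
The coordinates of $x-m_i$ lie in $[-1,1]$, so $\Delta\le\mu(\psi)$. Also, $\Delta$ is the distance between the nonnegative numbers $\langle x,\psi\rangle\le\mu(x)$ and $\langle m_i,\psi\rangle\le\mu(m_i)$, so (3) gives $\Delta\le(1+\delta)\mu(x)$. Combining each of these bounds with (5), we obtain
$$\delta\mu(x)<\mu(\psi)\qquad\text{and}\qquad\delta\mu(\psi)<\mu(x).$$

Let $h:=\lceil\mu(x)/(\delta^2\mu(\psi))\rceil$. By the first inequality, $h$ is well defined and lies in the allowed range. By the second,
$$\mu(x)\le M\le\mu(x)+\delta^2\mu(\psi)\le(1+\delta)\mu(x).$$
Let $\sigma$ be the sign of $\langle x-m_i,\psi\rangle$, and let $m_i'$ be the forecast in the child given by $(i,\psi,\sigma,h)$. Since $\mu(m_i')\le M$, this child is consistent.

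Finally, $x\in K_M$, and projecting onto a convex set does not increase the distance to any of its points. By (5) and $\|\psi\|^2\le\mu(\psi)$,
$$
\|x-m_i'\|^2\le\|x-m_i\|^2-2\delta\Delta+\delta^2\|\psi\|^2\le\|x-m_i\|^2-2\delta^2\mu(x).
$$
Hence $\Phi$ drops by at least 1. ∎

*Proof of Theorem 1.* Fix any target. The root is consistent with it. Since $\|\chi_{o_i}\|^2=\mu(\chi_{o_i})$, the root has $\Phi=k(1+1/(2\delta^2))$. As $\Phi$ is nonnegative, Lemma 10 can be applied at most $H$ times in a row. The explored tree thus contains a consistent state with no faulty seat, and Lemma 9 applies to it. The tree does not depend on the target, so the list serves all targets.

For the running time, note that $H=O(k^3\varepsilon^{-2})$ and $|\Psi_i|\le2^{k+1}$. Each state therefore has $2^{O(k+\log(1/\varepsilon))}$ children, and the number of states is as claimed. A test can be built in time $O(k|N|)$ and applied to all candidates in time $O(|E|)$, so Fill takes time $2^{O(k)}|E|$.

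The projection of a vector $v$ has coordinates $\min\{1,\max\{0,v_n-\lambda\}\}$, where $\lambda\ge0$ is least such that the result lies in $K_M$. Computing it is a continuous quadratic knapsack problem, which is solvable in time $O(|N|)$ [5]. ∎

*Proof of Theorem 2.* Since $(1-1/k)^k\le\exp(-1-1/(2k))$, we have
$$\gamma_k-(1-1/e)\ge\frac{1-e^{-1/(2k)}}{e}\ge\frac1{4ek}>\frac1{11k}.$$
Apply Theorem 1 with $\varepsilon=1/(11k)$. Then $(1-\varepsilon)\gamma_k\ge1-1/e$ and $T=2^{O(k^6)}$.

Evaluate every listed committee, by enumerating its subsets for a threshold objective, or by balancing it for a support objective. By Lemma 6, the best one is an $e/(e-1)$-approximation. For maximin support, apply Lemma 5 to its balanced solution. ∎

**Remark 11.** The algorithm remains fixed-parameter tractable when bit operations are counted. Take integer stakes and rational $\varepsilon$, and keep all forecasts over a common denominator. A correction multiplies the length of this denominator by $O(k)$ and adds at most a constant multiple of the input length. A branch has at most $H$ corrections.

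## 5 Verifying the solution

We turn to what can be certified in linear time for committees of any size. Let $(A,w)$ be balanced, with least support $t>0$. For a voter $n$, let $\rho_n$ be the least support among the members she approves, or $\infty$ if there are none. The test of [7] checks that $(A,w)$ is feasible and balanced, and that
$$\sum_{n\in N_c}s_n\Big(1-\frac t{\rho_n}\Big)\le t\qquad\text{for every }c\notin A.\tag{6}$$
The left-hand side is their parameterized score, written out for a balanced solution. The test takes time $O(|E|)$, and the output of Phragmms always passes it [7, Section 5].

*Proof of Theorem 4.* Fix $r$, and let $S\subseteq A$ be an $r$-subset of least coverage. All the support of $S$ comes from voters it covers, so $\operatorname{cov}(S)\ge rt$.

Let $A^*$ be any committee. Since $|A\setminus S|=k-r$, there is a set $S^*$ of $r$ members of $A^*$, each of which lies in $S$ or outside $A$. We bound its coverage.

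For $\lambda>t$, let $L$ be the set of voters with $\rho_n\le\lambda$. By balancedness, they spend all their stake on members of support at most $\lambda$. Their total stake is thus at most $k\lambda$. All terms in (6) are nonnegative, so for each $c\notin A$ the stake of $N_c\setminus L$ is at most $t/(1-t/\lambda)$. Hence
$$\operatorname{cost}_r(A^*)\le\operatorname{cov}(S^*)\le\operatorname{cov}(S)+k\lambda+\frac{rt\lambda}{\lambda-t}.$$
For $\lambda=t(1+\sqrt{r/k})$, the last two terms add up to $t(\sqrt k+\sqrt r)^2$. As $t\le\operatorname{cov}(S)/r$, this is at most $(1+\sqrt{k/r})^2\operatorname{cov}(S)$. ∎

**Remark 12.** A loss of order $k/r$ is unavoidable for a committee that must also be a constant-factor approximation at threshold $k$. Let $\beta\ge1$ and $k\ge3\beta r$. Take $k$ candidates approved only by one common voter of stake 1, and $k$ *small* candidates, each with a private voter of stake $3\beta/k$.

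A committee with fewer than $r$ small members has $\operatorname{cost}_k\le2$, against an optimum of at least $3\beta$. So any $\beta$-approximation at threshold $k$ has at least $r$ small members. It then has $\operatorname{cost}_r\le3\beta r/k$, against an optimum of at least 1.

## 6 Conclusions and open questions

Under Gap-ETH, the cost of capturing a given number of seats, maximin support and var-Phragmén all have fixed-parameter approximation threshold $e/(e-1)$. This is also the threshold for total coverage. In this regime, protecting every subset of seats at once therefore costs nothing further in the ratio.

The main question left open is whether maximin support has an $(e/(e-1)+\varepsilon)$-approximation in time polynomial in $k$ as well. By Theorem 3, such a rule would be optimal. Our algorithm needs exponential time because it cannot tell which test the target fails, and because it uses a test for every subset of seats. A running time of $2^{O(k)}$ times a polynomial would be a first step. We also do not know the best ratio that admits a linear-time certificate: the certificate in Theorem 2 covers PJR but not the approximation factor.

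## A Delayed proofs

*Proof of Lemma 8.* Let $bk$ be the number of members that receive less than $(1-\eta)/k$, so that $\eta<b<1$. Let $u_j$ be the uncovered stake after $j$ greedy steps. As $k$ candidates cover all voters, every step satisfies $u_{j+1}\le u_je^{-1/k}$.

The other $(1-b)k$ members cover all but at most $b(1-\eta)$ of the stake. One of them therefore covers new stake of at least
$$\frac{u_j-b(1-\eta)}{(1-b)k}=\frac1k\Big(u_j+\frac b{1-b}(u_j-1+\eta)\Big).$$
If $u_j\ge1-\eta/2$, this is at least $(1+\eta^2/2)u_j/k$, and then $u_{j+1}\le u_j\exp(-(1+\eta^2/2)/k)$.

Suppose that $u_j\ge1-\eta/2$ for all integers $0\le j\le\eta k/4$. Then at least $\eta k/4$ steps obey the stronger bound, which gives $u_k\le\exp(-1-\eta^3/8)$. Otherwise some $j\le\eta k/4$ has $u_j<e^{-\eta/2}$, and
$$u_k\le\exp\big(-\eta/2-(k-j)/k\big)\le\exp(-1-\eta/4)\le\exp(-1-\eta^3/8).\qquad∎$$

**Var-Phragmén is a support objective.** A *load distribution* for $A$ consists of numbers $x_{nc}\ge0$ on the approvals of its members, with $\sum_nx_{nc}=1$ for each $c\in A$. Put $\ell_n:=\sum_cx_{nc}/s_n$. Var-Phragmén [3, 6] minimizes $\sum_ns_n\ell_n^2$, the sum of squared loads with each voter counted according to her stake. We show that for fixed $A$ the minimum equals the least value of $\sum_{c\in A}1/\operatorname{supp}_w(c)$ over feasible $w$. This value is $k/\operatorname{val}_\varphi(A)$ for the harmonic mean $\varphi$.

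Given $x$, let $w_{nc}:=x_{nc}/\ell_n$, or zero if $\ell_n=0$. This vector is feasible. By Cauchy–Schwarz,
$$1=\Big(\sum_nx_{nc}\Big)^2\le\operatorname{supp}_w(c)\sum_nx_{nc}\ell_n .$$
Dividing by the support and summing over $c\in A$ gives $\sum_c1/\operatorname{supp}_w(c)\le\sum_ns_n\ell_n^2$.

Conversely, given a feasible $w$ with positive supports on $A$, let $x_{nc}:=w_{nc}/\operatorname{supp}_w(c)$. By Cauchy–Schwarz and feasibility,
$$s_n\ell_n^2\le\sum_{c\in A}\frac{w_{nc}}{\operatorname{supp}_w(c)^2}.$$
Summing over the voters gives the reverse inequality. ∎
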